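# Length-type phase transitions on generalized countable Markov shifts: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raszeja found a potential on the generalized renewal shift whose eigenmeasure moves from infinite words to finite words at a critical temperature. We determine exactly which irreducible matrices admit such a transition. We also prove a trichotomy: depending on the matrix, either no potential is transient, or every potential changes between recurrence and transience at most once, or every compact set of inverse temperatures is a transience set. Finally, on one compact shift we realize every $F_\sigma$ set, and no other sets can occur. In particular, the eigenmeasure can live on finite words exactly at the rational inverse temperatures, while the pressure is real analytic.

## 1. Introduction

### 1.1 Setting

Let $A$ be an irreducible 0–1 matrix on a countably infinite alphabet $S$, viewed as a directed graph. Fix $o\in S$. A *walk* $w=w_0\dots w_n$ has length $|w|=n\ge0$. A *ray* is an infinite forward walk with distinct vertices.

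Let $X_A=\Sigma_A\sqcup Y_A$ be the Exel–Laca space, where $\Sigma_A$ is the usual one-sided shift. We use the following facts ([EL1], [R, Chapter 4]).

- The set $\mathcal E$ of *empty words* consists of the nonempty subsets of $S$ that are pointwise limits of columns $\{a:A(a,b_n)=1\}$ with distinct $b_n$. It is nonempty exactly when $A$ is not row-finite.
- $Y_A$ consists of the $\xi\in\mathcal E$ and the finite words $w\xi$, where $w$ is a walk ending in $\xi$. The shift $\sigma$ is defined on $U=X_A\setminus\mathcal E$.
- $X_A$ is locally compact, Hausdorff and second countable. The inclusion of $\Sigma_A$ is continuous, with dense Borel image.
- The cylinder $C_w$ of points beginning with $w$ is compact and open. The shift maps $C_a$ homeomorphically onto a compact open set, and these sets cover $X_A$.

Write $F_n$ for Birkhoff sums. A continuous $F:U\to\mathbb R$ is *regular* if
$$B:=\sup_w\ \sup_{x,y\in C_w}|F_{|w|}(x)-F_{|w|}(y)|<\infty .$$
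By density, this holds if $F|_{\Sigma_A}$ satisfies Walters' condition or has uniformly bounded distortion. Put
$$Z_n(F)=\sum_{x\in C_o,\ \sigma^nx=x}e^{F_n(x)},\qquad P(F)=\limsup_n\tfrac1n\log Z_n(F).$$
The pair $(F,q)$ is *transient* if $\sum_n e^{-nq}Z_n(F)<\infty$, and *recurrent* otherwise. When $P(F)<\infty$, we call $F$ transient or recurrent according to the type of $(F,P(F))$.

A regular $F$ is *admissible* if $P(\beta F)<\infty$ for all $\beta>0$. Its *transience set* is
$$\mathcal T(F)=\{\beta>0:\beta F\text{ is transient}\}.$$

Let $Mg(x)=\sum_{\sigma y=x}e^{F(y)-q}g(y)$. A *$q$-eigenmeasure* is a nonzero Radon measure $\mu$ on $X_A$ with $\mu(Mg)=\mu(g)$ for all $g\in C_c(U)$. Thus it is an eigenmeasure of the Ruelle transformation with eigenvalue $e^q$. An *eigenprobability of $F$* is a $P(F)$-eigenmeasure of mass one. The *Green measure* of $x\in X_A$ is
$$\nu_x(g)=\sum_{n\ge0}M^ng(x).$$

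### 1.2 Previous results

The main theorem of [R] concerns the renewal shift and $F(x)=\log x_0-\log(x_0+1)$. For each $\beta>0$, the potential $\beta F$ has a unique eigenprobability. It lives on $\Sigma_A$ for $\beta\le\beta_c$ and on $Y_A$ for $\beta>\beta_c$, where $\zeta(\beta_c)=2$. This is the *length-type phase transition*. Problems 2 and 4 in the last chapter of [R] ask whether it occurs beyond the renewal class. Bissacot, Exel, Frausino and Raszeja [BEFR] extend the results on pressure and conformal measures to wider classes of matrices, but their length-type transition is the same example.

On $\Sigma_A$, the following is known.

- Sarig [S1] constructed eigenmeasures for recurrent potentials. Cyr [C1] and Shwartz [Sh] treated transient potentials when $\Sigma_A$ is locally compact. Thomsen [T1] constructed dissipative conformal measures on locally compact spaces.
- Cyr [C2] proved that transient potentials exist exactly when there is no *finite uniform Rome*, that is, no finite $K\subset S$ such that the walks avoiding $K$ have bounded length.
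- Sarig [S2] showed that sufficiently regular potentials on the renewal shift that are bounded above have at most one transition. He also constructed shifts with infinitely many transitions. See [IT] for further examples.

### 1.3 New results

We first describe the eigenmeasures for an arbitrary matrix.

**Theorem 1.** *Let $F$ be regular with $P(F)<\infty$.*

1. *A $q$-eigenmeasure exists if and only if $q\ge P(F)$.*
2. *If $F$ is recurrent, its $P(F)$-eigenmeasure is unique up to scaling. It lives on the sequences that visit $o$ infinitely often.*
3. *If $(F,q)$ is transient, the $q$-eigenmeasures are exactly the nonzero measures*
$$\mu=\int_{\mathcal E}\nu_\xi\,d\rho(\xi)+\mu_\infty,\qquad\text{with }\int_{\mathcal E}\nu_\xi(C_o)\,d\rho(\xi)<\infty .$$
*Here $\rho=\mu|_{\mathcal E}$, and $\mu_\infty$ is zero or a $q$-eigenmeasure living on the infinite sequences that contain each letter only finitely often.*

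*The term $\mu_\infty$ vanishes for all transient pairs $(F,q)$ and all $\mu$ if and only if $A$ has no ray.*

**Corollary.** *Suppose $X_A$ is compact, $A$ has no ray, and $|\mathcal E|=1$, as for the renewal shift. For every admissible $F$ and every $\beta>0$, the potential $\beta F$ has a unique eigenprobability $m_\beta$. It depends weak\* continuously on $\beta$. It lives on $Y_A$ if $\beta\in\mathcal T(F)$, and on $\Sigma_A$ otherwise.*

Theorem 1 adapts the Green function methods of [C1, Sh, T1]. Splittings like the one in part 3 appear for KMS states and weights in [EL2, T2]. The main contributions of this paper are Theorems 2 and 3.

An admissible $F$ *realizes* a set $T\subset(0,\infty)$ if $\mathcal T(F)=T$ and the following hold.

- **(Σ)** For $\beta\notin T$, the potential $\beta F$ has exactly one eigenprobability, and it lives on $\Sigma_A$.
- **(Y)** For $\beta\in T$, all the Green measures $\nu_\xi$, $\xi\in\mathcal E$, of $(\beta F,P(\beta F))$ are finite. The eigenprobabilities are exactly the mixtures of their normalizations. So they all live on $Y_A$, and the extremal ones are in bijection with $\mathcal E$.

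Let $K\subset S$ be finite and nonempty. A *$K$-excursion* is a walk of positive length whose endpoints, and no other vertices, lie in $K$. Define the entropy at infinity (compare [ITV]) by
$$h_\infty=\inf_K\ \limsup_n\tfrac1n\log\#\{K\text{-excursions of length }n\}.$$
The *entropy* $h(H)$ of a finite graph $H$ is the logarithm of its spectral radius.

A *network over $K$* consists of $a,b\in K$ and a finite set $N$ of edges. Its *routes* are the $K$-excursions from $a$ to $b$ that use only edges of $N$. Put $W_N(\eta)=\sum_{\text{routes }w}e^{-\eta|w|}$.

Call $A$ *rich* if, for some $c>0$, at least one of the following holds.

- **(R1)** The complement of every finite set contains a finite subgraph of entropy at least $c$.
- **(R2)** For all sufficiently large finite $K$ and all $m$, some network over $K$ has $W_N(c)\ge1$ and only routes longer than $m$.

**Theorem 2.** *Every irreducible $A$ belongs to exactly one of three classes.*

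- **I.** *$A$ has a finite uniform Rome. Then $\mathcal T(F)=\emptyset$ for every admissible $F$.*
- **II.** *$A$ has no finite uniform Rome and is not rich. Then $\mathcal T(F)$ is empty or a half-line for every admissible $F$.*
- **III.** *$A$ is rich. Then every compact $T\subset(0,\infty)$ is realized.*

*In classes II and III, every half-line $(\beta_c,\infty)$ with $\beta_c>0$ is realized by some $F\le0$. All the realizing potentials are locally constant and depend on two coordinates.*

*If the Gurevich entropy $P(0)$ is finite, then class I does not occur, and $A$ is rich if and only if $h_\infty>0$.*

Together with Theorem 1(2), this answers the question from [R]:

> *$X_A$ admits a length-type phase transition if and only if $A$ is not row-finite and has no finite uniform Rome.*

The boundary of class I is Cyr's. What is new there is a potential that is continuous on $U$, with control of all its eigenprobabilities at all temperatures. To our knowledge, the division into classes II and III is new even on $\Sigma_A$.

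The renewal and pair renewal shifts of [R] lie in class II. Replacing the renewal edges $n\to n-1$ by $n\to\lfloor n/2\rfloor$ gives a matrix with entropy $\log3$ and $h_\infty=\log2$. It lies in class III and still satisfies the hypotheses of the Corollary.

Finally, let $A_*$ be a bouquet of renewal shifts. Its alphabet is $\{o\}\cup\mathbb N^2$. Its edges are $o\to v$ for all $v$, $(i,n+1)\to(i,n)$, and $(i,1)\to o$. The space $X_{A_*}=\sigma(C_o)$ is compact, there is no ray, and the only empty word is $\xi=\{o\}$.

**Theorem 3.** *For every $A$ and every admissible $F$, the set $\mathcal T(F)$ is $F_\sigma$. Conversely, every $F_\sigma$ subset of $(0,\infty)$ is realized on $X_{A_*}$.*

*More precisely, let $\theta:(0,\infty)\to[0,1)$ be upper semicontinuous with $\sup\theta<1$. There is an integer-valued potential on $X_{A_*}\setminus\{\xi\}$, depending only on the first coordinate, such that*
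$$P(\beta F)=-\log(1-e^{-\beta})\quad\text{and}\quad m_\beta(\{\xi\})=\theta(\beta)\qquad\text{for all }\beta>0 .$$

Iommi and Todd [IT] observed that, in the cases known to them, a change from recurrence to transience coincides with a loss of analyticity of the pressure. Theorem 3 shows that it need not.

The potentials we construct are generally unbounded, and those of Theorem 2 may have infinite first variation. For a general rich matrix, we do not determine all the noncompact sets that occur.

## 2. Eigenmeasures

Put $F[w]=\sup_{C_w}F_{|w|}$, and call $\omega_q(w)=e^{F[w]-q|w|}$ the *weight* of $w$. For concatenated walks,
$$e^{-B}\omega_q(w)\omega_q(w')\le\omega_q(ww')\le\omega_q(w)\omega_q(w').\tag{1}$$

Let $\Gamma(a,b)$ be the total weight of the walks from $a$ to $b$. By (1) and irreducibility, all $\Gamma(a,b)$ are finite if $(F,q)$ is transient, and all are infinite otherwise. Also, $Z_n=\infty$ implies $Z_{kn}=\infty$ for all $k$. So $(F,q)$ is transient for $q>P(F)$ and recurrent for $q<P(F)$. For $x\in C_b$,
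$$e^{-B}\Gamma(a,b)\le\nu_x(C_a)\le\Gamma(a,b).\tag{2}$$

The eigenmeasure equation is an equality of Radon measures on $U$. Iterating it gives, for Borel $E$ and Borel $g\ge0$,
$$\int_E M^ng\,d\mu=\int_{\sigma^{-n}E}g\,d\mu.\tag{3}$$

If $\pi$ is a walk from $o$ to $a$, then $M^{|\pi|+1}1_{C_o}$ has a positive lower bound on $\sigma(C_a)$. Hence, for every compact $C\subset X_A$,
$$\nu(C)\le c_C\,\nu(C_o)\tag{4}$$
for all measures $\nu$ satisfying $\nu(Mg)\le\nu(g)$ for $g\ge0$. The constant is locally uniform in $q$. This applies to eigenmeasures and to Green measures.

### Proof of Theorem 1

**Part 1.** An eigenmeasure has $0<\mu(C_o)<\infty$ by (4). By (3),
$$\mu(C_o)\ge e^{-B-nq}Z_n(F)\,\mu(C_o).$$
Hence $q\ge P(F)$. This argument does not require finite pressure.

For $q>P(F)$, choose $x_n\in C_{b_n}$ with distinct $b_n$. By (2) and (4), the measures $\nu_{x_n}/\nu_{x_n}(C_o)$ have a vague limit point $\mu$. Since $C_o$ is compact and open, $\mu(C_o)=1$.

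For $g\in C_c(U)$ we have $Mg\in C_c(X_A)$ and $\nu_x(Mg)=\nu_x(g)-g(x)$. Since $g(x_n)=0$ eventually, $\mu$ is a $q$-eigenmeasure. A further vague limit as $q\downarrow P(F)$ handles $q=P(F)$.

**Part 2.** Let $E$ be the set of points in whose word $o$ does not occur, and let $W=C_o\cap\sigma^{-1}E$. The sets $\sigma^{-n}W$ are disjoint, so (3) gives
$$\int_W\nu_x(C_o)\,d\mu(x)\le\mu(C_o).$$
The integrand is infinite by (2), so $\mu(W)=0$.

If $\pi$ is a shortest walk from $o$ to $a$, then $M^{|\pi|+1}1_W>0$ on $E\cap\sigma(C_a)$. By (3), the set $E$ and all its preimages are null. Thus almost every point visits $o$ infinitely often.

Let $\mu,\mu'$ be eigenmeasures normalized on $C_o$. For a walk $w$ ending at $o$, both $\mu(C_w)$ and $\mu'(C_w)$ lie in $[e^{-B}\omega_q(w),\omega_q(w)]$. Up to a common null set, every open set is a disjoint union of such cylinders. By outer regularity, $\mu\ge e^{-B}\mu'$.

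Take the largest $t$ with $\mu\ge t\mu'$. If $\mu-t\mu'$ were nonzero, it would be an eigenmeasure, and would therefore dominate a positive multiple of $\mu'$. Hence $\mu=t\mu'$.

**Part 3.** Since $Y_A=\bigsqcup_n\sigma^{-n}\mathcal E$, formula (3) gives $\mu|_{Y_A}=\int_{\mathcal E}\nu_\xi\,d\mu(\xi)$. The restriction of $\mu$ to the completely invariant set $\Sigma_A$ satisfies the eigenmeasure equation. Moreover,
$$\sum_n\mu(C_a\cap\sigma^{-n}C_b)\le\Gamma(a,b)\mu(C_b)<\infty .$$
By Borel–Cantelli, each letter occurs only finitely often in almost every point.

Conversely, $\nu_\xi(Mg)=\nu_\xi(g)$ whenever $g\ge0$ vanishes on $\mathcal E$. By (4), the measure $\int\nu_\xi\,d\rho$ is Radon if it is finite on $C_o$.

**Rays.** Erasing loops from an infinite sequence that contains each letter only finitely often produces a ray. So $\mu_\infty=0$ if there is no ray.

Suppose $v_0v_1\dots$ is a ray. Take a strictly positive probability vector $m$ on $S$, and let $\bar p(a,\cdot)$ be $m$ conditioned on the successors of $a$. Put $p=\bar p$ off the ray, and
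$$p(v_n,\cdot)=(1-2^{-n-1})\delta_{v_{n+1}}+2^{-n-1}\bar p(v_n,\cdot).$$
For fixed $a$, the value $F(ab\ldots)=\log(m_ap(a,b)/m_b)$ is independent of $b$, with at most one exception. So $F$ extends to a locally constant regular potential on $U$.

The Markov measure with initial law $m$ and transition matrix $p$ is a $0$-eigenmeasure with an atom at the ray. By parts 1 and 2, $(F,0)$ is transient, and $\mu_\infty\ne0$. ∎

### Proof of the Corollary

Existence, uniqueness and the location of $m_\beta$ follow from Theorem 1. The function $\beta\mapsto P(\beta F)$ is finite and convex, hence continuous. The eigenmeasure equation therefore passes to weak\* limits, and uniqueness gives continuity. ∎

## 3. Restrictions on the transience set

Put
$$P_K(F)=\limsup_n\frac1n\log\sum_{K\text{-excursions},\ |w|=n}e^{F[w]}.$$
Let $s_k(q)$ be the total weight of all concatenations of $k$ $K$-excursions. The next lemma is a form of the familiar pressure-gap criterion; compare [S2, V].

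**Lemma 4.** *Let $F$ be regular.*

1. *If $s_1(q)<\infty$, then $(F,q)$ is transient if and only if $s_k(q)<1$ for some $k$.*
2. *If $F$ is transient, then $P_K(F)=P(F)$ for every $K$.*

*Proof.* We have $s_{k+l}\le s_ks_l$ and $|K|+\sum_{k\ge1}s_k=\sum_{a,b\in K}\Gamma(a,b)$. This gives part 1 and the inequality $P_K\le P$.

Suppose $F$ is transient and $P_K<P$. Then $s_1$, and hence each $s_k$, is finite on $(P_K,\infty)$. These functions are continuous there by dominated convergence. Some $s_k(P)$ is less than $1$, so $s_k(q)<1$ for some $q\in(P_K,P)$. By part 1, $(F,q)$ is transient, which contradicts $q<P$. ∎

In class I, some $K$ has $P_K=-\infty<P$, so no potential is transient.

The lemma also recovers the theorem of [R]. In that example $P_{\{1\}}(\beta F)=0$, and the first-return loops at $1$ have weights $(n+1)^{-\beta}$ at $q=0$. Thus $\mathcal T(F)=\{\beta>1:\zeta(\beta)<2\}$, and the Corollary applies.

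**Lemma 5.** *Let $F$ be regular with $P(F)<\infty$, and suppose $P_K(F)>0$ for every $K$. Suppose there are $\delta>0$ and constants $D_{ab}$ such that*
$$F[w]\le D_{ab}-\delta|w|\quad\text{for all walks $w$ from $a$ to $b$}.\tag{5}$$
*Then $A$ is rich.*

*Proof.* Assume that (R1) fails for every $c$. We prove (R2) with $c=\delta/2$. Put $\varepsilon=\delta/4$. Let $K$ be so large that every finite subgraph outside $K$ has entropy below $\varepsilon$. At any vertex there are then at most $e^{\varepsilon j}$ closed walks of length $j$ avoiding $K$.

Fix $q>\max(P(F),0)$, and define $R>1$ by $e^{q+2B}/R=1-e^{-\varepsilon}$. Put $D=\max_{a,b\in K}D_{ab}$. It suffices to treat $m\ge D/\varepsilon$.

*Step 1: a network whose routes travel far.* The $K$-excursions have finite total $\omega_q$-weight. Choose a finite strongly connected $K'\supset K$ such that those leaving $K'$ have total $\omega_q$-weight below $R^{-m}$.

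Since $P_{K'}(F)>0$, there are $a',b'\in K'$ such that the total $\omega_0$-weight $z_n$ of the $K'$-excursions of length $n$ from $a'$ to $b'$ satisfies $\limsup z_n=\infty$. Inside $K'$, choose a shortest walk $\pi$ from $K$ to $a'$ and a shortest walk $\pi'$ from $b'$ to $K$. Either may have length zero. Let $a$ be the start of $\pi$, and let $b$ be the end of $\pi'$.

These two walks share no vertex outside $K$. Otherwise, by (5), that vertex would carry at least $e^{\delta n-D_{a'b'}}$ closed walks of length $n+O(1)$ avoiding $K$, for infinitely many $n$. This contradicts the choice of $K$.

Choose finitely many of these excursions $w$, of some length $n\ge2$, with $\sum\omega_0(\pi w\pi')\ge1$. Let $N$ consist of the edges of the walks $\pi w\pi'$. The only edges of $N$ inside $K'$ are those of $\pi$ and $\pi'$, so every route of $N$ leaves $K'$. The routes therefore have total $\omega_0$-weight at least $1$ and total $\omega_q$-weight below $R^{-m}$.

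*Step 2: removing the short routes.* Regard $a$ as a source and $b$ as a separate sink, even when $a=b$. Let $u_s(v)$ be the total $\omega_s$-weight of the walks in $N$ from $v$ to the sink. By (5) and the entropy bound, $0<u_s(v)<\infty$ for $s\ge-\varepsilon$.

The ratio $r=u_q/u_0$ is below $R^{-m}$ at the source and equals $1$ at the sink. Call an edge $vv'$ *bad* if $r(v')>Rr(v)$. Deleting the bad edges gives a network $N'$ whose routes are all longer than $m$.

Choose a random route $w$ of $N$ with probability $\omega_0(w)/u_0(a)$. Condition on a proper initial segment ending at $v$. By (1), the probability that the next edge is bad is at most
$$e^B\sum_{vv'\text{ bad}}\omega_0(vv')\frac{u_0(v')}{u_0(v)}
\le\frac{e^{q+B}}R\sum_{vv'\in N}\omega_q(vv')\frac{u_q(v')}{u_q(v)}
\le1-e^{-\varepsilon}.$$
Consequently
$$e^{\varepsilon\min(j,|w|)}\,1\{\text{none of the first $j$ edges is bad}\},\qquad j\ge0,$$
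is a submartingale starting at $1$. It is dominated by $e^{\varepsilon|w|}$, which is integrable because $u_{-\varepsilon}(a)<\infty$. Letting $j\to\infty$ and using (5), we obtain
$$1\le u_0(a)\le\sum_{\text{routes of }N'}\omega_0(w)e^{\varepsilon|w|}
\le e^{D-\varepsilon m}W_{N'}(\delta/2)\le W_{N'}(\delta/2).\qquad∎$$

**The restriction in class II.** Suppose $\beta_0\in\mathcal T(F)$, $\beta>\beta_0$ and $\beta\notin\mathcal T(F)$. We show that $A$ is rich. After rescaling and adding a constant, we may assume $\beta_0=1$ and $P(F)=0$.

The numbers $e^{F[w]}$ are summable over the walks from $a$ to $b$, so their $\beta$-th powers are summable too. Thus $(\beta F,0)$ is transient. Since $\beta F$ is recurrent, $P(\beta F)<-2\beta\delta$ for some $\delta>0$.

It follows that $F[w]+2\delta|w|$ is bounded above on the walks from $a$ to $b$. By Lemma 4, $P_K(F+\delta)=\delta$ for all $K$. So Lemma 5 applies to $F+\delta$, and $A$ is rich.

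**Finite entropy.** If $P(0)<\infty$, there are finitely many $K$-excursions of each length. Every vertex lies on one, so there is no finite uniform Rome. If also $h_\infty>0$, Lemma 5 applies to $F\equiv-h_\infty/2$, and $A$ is rich.

Conversely, (R1) gives $P_K(0)\ge c$, by joining a strongly connected subgraph of entropy at least $c$ to $K$ with fixed walks. Under (R2), for large $K$, every tail of the series $\sum e^{-c|w|}$ over $K$-excursions is at least $1$. So again $P_K(0)\ge c$.

Finally, $P_K(0)$ decreases with $K$: excursions from a larger set extend to $K$-excursions by adding fixed shortest walks. Hence richness implies $h_\infty\ge c$. This implication does not use finite entropy, so it also shows that classes I and III are disjoint.

## 4. Block potentials and a single transition

A *block* consists of a finite set $V\subset S$, a set of *special* edges inside $V$, a real function $\phi$ on those edges, and a function $f:V\to\mathbb R$.

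A partition of $S$ into blocks $V_1,V_2,\dots$ defines a potential as follows. Put $F(x)=\phi(x_0x_1)$ if $x$ begins with a special edge, and $F(x)=f(x_0)$ otherwise. Each vertex emits only finitely many special edges, so $F$ is locally constant on $U$. It has $B=0$, so weights are multiplicative.

The *mass* of a block is
$$\gamma_V(\beta,q)=\sum_w\exp\big(\beta\phi(w)+\beta f(w_{|w|})-q(|w|+1)\big).$$
The sum runs over the walks in $V$ that use only special edges, including walks of length zero. Here $\phi(w)$ is the sum of $\phi$ along $w$. A singleton block without special edges has mass $e^{\beta f-q}$, which we can make as small as we wish.

**Lemma 6.** *Suppose $\sum_{k>k_0}\gamma_{V_k}(\beta,q)<1$ for some $k_0\ge1$. Then $P(\beta F)<\infty$. If also $q\le P(\beta F)$, the following hold.*

1. *If $(\beta F,q)$ is transient, then $\beta F$ is transient and* (Y) *holds at $\beta$. This is the case whenever the total mass of all the blocks is below $1$.*
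2. *Otherwise $\beta F$ is recurrent and* (Σ) *holds at $\beta$.*

*Proof.* Use the weights of $\beta F$, and put $\bar\omega(w)=\omega_q(w)e^{\beta f(w_{|w|})-q}$. Cutting $w$ at its nonspecial edges writes $\bar\omega(w)$ as a product of terms of the masses. So the walks in a union of blocks of total mass $\gamma<1$ have total $\bar\omega$-weight at most $\gamma/(1-\gamma)$. This proves the last sentence of part 1.

Put $K=V_1\cup\dots\cup V_{k_0}$. The walks avoiding $K$ have finite total $\bar\omega$-weight $\Omega_K$, and hence $s_1(q)<\infty$. Therefore $P_K(\beta F)\le q$. Also $s_1(q')<1$ for large $q'$, so $P(\beta F)<\infty$.

In case 1, transience forces $q=P(\beta F)$. Splitting walks at their first and last visits to $K$ shows that the total $\bar\omega$-weight $\Omega$ of all walks is finite. Since $\nu_\xi(\{w\xi\})=\bar\omega(w)$, we get $\nu_\xi(X_A)\le1+\Omega$.

Let $\mu$ be an eigenprobability. Let $E_n$ be the set of infinite sequences whose edge $x_nx_{n+1}$ is nonspecial. By (3),
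$$\mu(E_n)=\int M^{n+1}1_{E_n}\,d\mu\le\sum_{|w|=n}\bar\omega(w).$$
By Borel–Cantelli, almost every infinite sequence eventually stays in one finite block. Thus $\mu_\infty=0$ in Theorem 1(3), and (Y) follows.

In case 2, either $q=P(\beta F)$, or $P_K(\beta F)<P(\beta F)$ and Lemma 4 applies. Either way, $\beta F$ is recurrent. Almost every point for its eigenmeasure $\mu$ enters $K$. Decomposing at the first entrance, and using $q\le P(\beta F)$, gives
$$\mu(X_A)\le(1+\Omega_K)\sum_{a\in K}\mu(C_a)<\infty .$$
Now (Σ) follows from Theorem 1(2). ∎

### Realizing $(\beta_c,\infty)$

Suppose there is no finite uniform Rome. Enumerate $S$. We choose blocks in stages, writing $K$ for the union of the blocks chosen so far.

At stage $k$, first add finitely many singleton blocks so that $K$ is strongly connected and contains the $k$-th vertex. Give them $f<0$ and total mass at most $2^{-k}$ at $(1/k,0)$. Then add one more block.

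- If there is a simple cycle outside $K$, take it as the block. Make its edges special with $\phi=-1/k$, and let $f$ be a sufficiently negative constant.
- Otherwise, the interiors of $K$-excursions are simple paths, and their numbers of vertices $n$ are unbounded. Take such an interior as the block. Make its edges special with $\phi=0$, and put $f=-\sqrt n$. Its mass at $(1/k,0)$ is at most $n^2e^{-\sqrt n/k}$. Closing the excursion inside $K$ gives a periodic orbit with Birkhoff sum at least $-\sqrt n-C$, where $C$ is independent of $n$.

In both cases we can arrange that the new block has mass at most $2^{-k}$ at $(1/k,0)$, and that some periodic orbit has $F$-average at least $-1/k$.

The resulting potential satisfies $F\le0$ and $P(\beta F)\ge0$. The masses decrease with $\beta$, so Lemma 6 applies with $q=0$ for every $\beta>0$. Thus $F$ realizes
$$T=\{\beta>0:(\beta F,0)\text{ is transient}\}.$$

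Since $F\le0$, this set is closed upwards. It contains all large $\beta$, because the total mass tends to zero by dominated convergence. It omits all small $\beta$, because two fixed first-return loops at $o$ then have total weight above $1$.

It is also open. Given $\beta_0\in T$, choose $K$ as in the proof of Lemma 6 for $(\beta_0/2,0)$. The sums $s_k(0)$ for $\beta F$ are finite and continuous on $\beta\ge\beta_0/2$. By Lemma 4(1), $T$ contains a neighbourhood of $\beta_0$.

Hence $T=(\beta_c,\infty)$ with $0<\beta_c<\infty$. Rescaling $F$ gives any prescribed $\beta_c$.

## 5. Rich matrices realize every compact set

Call a continuous $p:(0,\infty)\to\mathbb R$ *attainable* if there is a finite set $K_0$ with the following property. Suppose blocks have been chosen on a finite strongly connected $K\supset K_0$. Then, for every compact $I\subset(0,\infty)$ and every $\varepsilon>0$, there is a block $V$ disjoint from $K$ such that
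$$\gamma_V(\beta,p(\beta)+\varepsilon)\le\varepsilon,\qquad P(\beta F)\ge p(\beta)-\varepsilon\qquad(\beta\in I).\tag{6}$$
The second inequality must hold for every block potential $F$ extending these choices.

**Lemma 7.** *If $A$ is rich, there are continuous functions $Q$ and $p_b$, $b>0$, on $(0,\infty)$ such that:*

- *$p_b\le Q$, with equality exactly at $b$;*
- *$\beta\mapsto p_b(\beta)+t\beta$ is attainable for every $t\in\mathbb R$.*

*Proof.* We begin with an observation. Let $H$ be a finite strongly connected subgraph outside $K$, with edge values $\phi$. Let $p_H(\beta)$ be the logarithm of the spectral radius of its matrix of edge weights $e^{\beta\phi}$. Suppose
$$p-\varepsilon\le p_H<p+\varepsilon\quad\text{on }I.\tag{7}$$
Make the edges of $H$ special, and let $f$ be a constant. The mass at $(\beta,p(\beta)+\varepsilon)$ is $e^{\beta f}$ times a finite continuous function on $I$. Also $P(\beta F)\ge p_H(\beta)$. So (6) holds when $f$ is sufficiently negative.

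*Case 1: some finite strongly connected graph $H$ of positive entropy has a copy outside every finite set.*

Some edge of $H$ is avoided by some cycle. Give that edge weight $e^x$ and all other edges weight $1$. Let $p(x)$ be the logarithm of the resulting spectral radius. This function is real analytic, convex and nonnegative on $\mathbb R$, and it tends to infinity as $x\to\infty$. So it is not affine, and it is strictly convex.

Consequently $\chi(x)=p(x)-xp'(x)$ is strictly decreasing on $(0,\infty)$. By the observation, every function $p(b\beta)+t\beta$ is attainable. Put
$$Q(\beta)=-\beta\int_1^\beta\frac{\chi(x^2)}{x^2}\,dx,\qquad p_b(\beta)=p(b\beta)+t_b\beta,$$
with $t_b$ chosen so that $p_b(b)=Q(b)$. Then
$$\frac d{d\beta}\,\frac{Q(\beta)-p_b(\beta)}\beta=\frac{\chi(b\beta)-\chi(\beta^2)}{\beta^2}.$$
This has the sign of $\beta-b$, which proves the lemma in Case 1.

In the remaining cases we show that $\eta+t\beta$ is attainable for every $0<\eta<c$ and every $t$. This suffices: take $Q(\beta)=ce^{-\beta}$ and let $p_b$ be its tangent at $b$, whose intercept is $c(1+b)e^{-b}\in(0,c)$.

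*Case 2: (R1) holds and Case 1 fails.*

Choose $\ell$ with $e^{-\eta}+2e^{-\varepsilon\ell}<1$. Two distinct first-return loops at a vertex, each of length at most $\ell$, form a strongly connected graph of positive entropy with at most $2\ell$ vertices. There are finitely many such graphs up to isomorphism. So no such pair of loops lies outside a suitable finite $K'\supset K$.

Outside $K'$, take a minimal finite subgraph $H$ with $h(H)\ge\eta$. It is strongly connected and has a vertex $v$ with two outgoing edges $e_1,e_2$. Every first-return loop at $v$ lies in $H-e_1$ or in $H-e_2$. Both graphs have entropy below $\eta$, so $\sum e^{-\eta|w|}<2$ over these loops.

At most one of the loops has length at most $\ell$. Therefore
$$\sum e^{-(\eta+\varepsilon)|w|}\le e^{-\eta}+2e^{-\varepsilon\ell}<1,$$
and so $h(H)<\eta+\varepsilon$. Taking $\phi\equiv t$ gives (7).

*Case 3: (R1) fails for every positive constant, and (R2) holds with constant $c$.*

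Choose $K_0$ so that (R2) applies to all finite $K\supset K_0$, and all finite subgraphs outside $K_0$ have entropy below $\eta/2$. The closed walks at a given vertex that avoid $K$ then satisfy
$$\sum e^{-\eta|w|}\le C:=(1-e^{-\eta/2})^{-1}.$$

For large $m$, take a network over $K$ from $a$ to $b$ with $W_N(\eta)\ge1$ and all routes longer than $m$. Delete edges until it is minimal subject to $W_N(\eta)\ge1$. We claim that
$$1\le W_N(\eta)\le2C.\tag{8}$$

There are at least two routes. They diverge at some vertex $v$, along edges $e_1\ne e_2$. A route that leaves $v$ at most once avoids one of these edges. By minimality, such routes contribute less than $2$ to $W_N(\eta)$. If $v=a$, these are all the routes. Otherwise, every route is obtained from such a route by inserting at $v$ a closed walk avoiding $K$. This proves (8).

Let $V$ be the set of vertices of $N$ outside $K$, and make the edges of $N$ inside $V$ special. Put
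$$V_{\rm in}=\{v:av\in N\},\qquad V_{\rm out}=\{v:vb\in N\}.$$
For $R>0$, let $u=0$ on $V_{\rm in}$ and $u=-R$ elsewhere in $V$. Define
$$\phi(vv')=t+u(v)-u(v'),\qquad f(v)=t+u(v)-R\,1_{\{v\notin V_{\rm out}\}}.$$

At $q=\eta+t\beta+\varepsilon$, a special walk $v_0\dots v_j$ contributes
$$e^{-(\eta+\varepsilon)(j+1)}\exp\big(-\beta R\,1_{\{v_0\notin V_{\rm in}\}}-\beta R\,1_{\{v_j\notin V_{\rm out}\}}\big)$$
to the mass. The first factor is summable over all special walks, by the entropy bound. The special walks from $V_{\rm in}$ to $V_{\rm out}$ are exactly the interiors of routes. By (8), they contribute at most $2Ce^{\eta+\varepsilon-\varepsilon m}$. The contribution of all other walks tends to zero uniformly on $I$ as $R\to\infty$. Choosing first $m$ and then $R$ large gives the first inequality in (6).

For the second, append to each route a fixed shortest walk in $K$ from $b$ to $a$. This gives distinct first-return loops at $a$. At $q=\eta+t\beta-\varepsilon$, their total weight is at least $c_1e^{\varepsilon m}W_N(\eta)$. Here $c_1>0$ is independent of $m$, $N$, $R$ and $\beta\in I$. For large $m$ the total weight exceeds $1$. Then $(\beta F,q)$ is recurrent, so $P(\beta F)\ge q$. ∎

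### End of the proof of Theorem 2

Let $T\subset(0,\infty)$ be compact. Write $(0,\infty)\setminus T=\bigcup_jO_j$ with each $O_j$ compact.

For $b\in O_j$, choose $0<t\le1/j$ so small that $p_b(\beta)+t\beta<Q(\beta)$ on $T$. This function exceeds $Q$ on a compact neighbourhood of $b$. Keep finitely many such functions whose neighbourhoods cover $O_j$.

For each $j$, also keep the functions $p_b(\beta)-\beta/j$ for $b\in T_j$, where the $T_j$ are increasing finite subsets of $T$ with dense union. Associate the empty set with each of these functions.

Listing everything in order of $j$ gives attainable functions $g_k$ and compact sets $J_k$ such that:

- $g_k<Q$ on $T$, and $g_k>Q$ on $J_k$;
- the $J_k$ cover $(0,\infty)\setminus T$;
- $\limsup_kg_k\le Q$ everywhere, with equality on a dense subset of $T$.

Choose $0<\varepsilon_k\le2^{-k-2}$ with $g_k+\varepsilon_k<Q$ on $T$ and $g_k-\varepsilon_k>Q$ on $J_k$. Put $I_k=T\cup J_k\cup[1/k,k]$.

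At stage $k$, add singleton blocks so that $K$ is strongly connected and contains both the $k$-th vertex and the set $K_0$ for $g_k$. Give them total mass at most $\varepsilon_k$ at $(\beta,Q(\beta))$ for all $\beta\in I_k$. Then add a block satisfying (6) for $(g_k,I_k,\varepsilon_k)$. Let $F$ be the resulting potential.

Fix $\beta>0$ and $q>Q(\beta)$. For large $k$, the blocks of stage $k$ have total mass at most $2\varepsilon_k$ at $(\beta,q)$. By Lemma 6, $P(\beta F)$ is finite, and hence it is continuous in $\beta$. By (6), $P(\beta F)>Q(\beta)$ off $T$. Also $P(\beta F)\ge Q(\beta)$ on a dense subset of $T$, and hence on all of $T$.

If $\beta\in T$, the total mass at $(\beta,Q(\beta))$ is at most $\sum2\varepsilon_k<1$, so Lemma 6(1) applies. If $\beta\notin T$, apply Lemma 6(2) with $Q(\beta)<q<P(\beta F)$. Thus $F$ realizes $T$. ∎

## 6. Proof of Theorem 3

For admissible $F$, the function $\beta\mapsto\sum_ne^{-nP(\beta F)}Z_n(\beta F)$ is a countable sum of nonnegative continuous functions. It is therefore lower semicontinuous. The set $\mathcal T(F)$ on which it is finite is $F_\sigma$.

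For the converse we use the Meyer-König–Zeller operators [MZ], together with Kantorovich's device of rounding coefficients to integers.

**Lemma 8.** *Let $\psi\ge0$ be continuous with compact support in $(0,1)$. The finite sums*
$$u_n(z)=\sum_{j\ge0}\left\lfloor\binom{n+j-1}{j}\psi\Big(\frac j{n+j}\Big)\right\rfloor z^j(1-z)^n$$
*converge to $\psi$ uniformly on $(0,1)$.*

*Proof.* Without rounding, the sum equals $\mathbb E\,\psi(J/(n+J))$. Here $J$ counts the successes before the $n$-th failure in independent trials with success probability $z$.

The ratio $J/(n+J)$ is the success frequency at a time at least $n$. By Hoeffding's inequality, it differs from $z$ by more than $\delta$ with probability at most $2\sum_{k\ge n}e^{-2k\delta^2}$. So the unrounded sums converge uniformly to $\psi$.

If $\psi$ vanishes on $(0,\alpha]$, the rounding error is at most
$$\sum_{j\ge\alpha n}z^j(1-z)^n\le z^{\alpha n}(1-z)^{n-1}.$$
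This tends to zero uniformly. ∎

**Reduction to a series.** Work on $X_{A_*}$ with $F(x)=f(x_0)$. Let $n(v)$ be the number of vertices on the shortest walk from $v$ to $o$, and let $-E(v)$ be the sum of $f$ over those vertices. Every $E:S\to\mathbb Z$ arises from a unique integer-valued $f$. Each value $n(v)\ge2$ is taken infinitely often.

The first-return loops at $o$ are indexed by their second vertex $v$. The loop indexed by $v$ has length $n(v)$ and Birkhoff sum $-E(v)$.

Put $z=e^{-\beta}$ and $g(z)=1-\theta(\beta)$. Then $g$ is lower semicontinuous, and $c\le g\le1$ for some $c>0$. We construct $E$ so that
$$\sum_vz^{E(v)}(1-z)^{n(v)}=g(z)\qquad(0<z<1).\tag{9}$$

**Construction.** Choose continuous functions $\tilde g_k\uparrow g$ with $\tilde g_k\ge c$. Put
$$g_0=0,\qquad g_k=(1-2^{-k})\tilde g_k,\qquad\delta_k=2^{-k-2}c .$$
Then $g_k-g_{k-1}\ge4\delta_k$. Let $I_k$ be compact intervals increasing to $(0,1)$, and enumerate $S$.

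Before stage $k$, finitely many values $E(v)$ have been assigned, and their terms in (9) sum to at most $g_{k-1}$. Give the first unassigned vertex a value so large that its term is at most $\delta_k$ on $(0,1)$. Let $r$ be $g_k$ minus the sum of all the assigned terms. Then $r$ is continuous and $r\ge3\delta_k$.

Choose $\psi\in C_c(0,1)$ with $0\le\psi\le r-\delta_k$ everywhere and $\psi=r-\delta_k$ on $I_k$. By Lemma 8, there is $n_k\ge2$ with
$$\|u_{n_k}-\psi\|_\infty\le\delta_k,\qquad\delta_ke^{n_k/k}\ge k .$$
Assign the terms of $u_{n_k}$, with multiplicity, to unassigned vertices having $n(v)=n_k$.

The new total is at most $g_k$ everywhere and at least $g_k-2\delta_k$ on $I_k$. Every vertex is eventually assigned, so (9) holds. Note also that $u_{n_k}\ge\delta_k$ on $I_k$.

**The pressure.** Put $Q(\beta)=-\log(1-z)$. At $q=Q(\beta)$, the total first-return weight is the left side of (9), which is at most $1$. For $q>Q(\beta)$ it is less than $1$, so $(\beta F,q)$ is transient.

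For $q<Q(\beta)$ and all large $k$, it is at least $\delta_ke^{n_k(Q(\beta)-q)}\ge k$. So it is infinite, and $(\beta F,q)$ is recurrent. Hence $P(\beta F)=Q(\beta)$.

**The eigenprobability.** The map $\sigma^{n(v)}$ sends $C_v$ bijectively onto $X_{A_*}$. By (3),
$$m_\beta(C_v)=z^{E(v)}(1-z)^{n(v)}.$$
Summing over $v$ gives $m_\beta(\{\xi\})=1-g(z)=\theta(\beta)$. By Theorem 1 and its Corollary, $F$ realizes the set $\{\theta>0\}$.

Finally, let $T=\bigcup_{k\ge1}T_k$ with each $T_k$ closed in $(0,\infty)$. The function $\theta=\sum_k3^{-k}1_{T_k}$ is upper semicontinuous, is at most $1/2$, and is positive exactly on $T$. ∎
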